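\documentclass{article}
\usepackage{indentfirst,amsfonts,amssymb,amsthm}
\usepackage[leqno]{amsmath}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}
\title{On the class equation and nilpotency of slightly degenerate fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Z.~Yu's theorem that slightly degenerate fusion categories of FP-dimensions $2p^nd$ and $4p^nd$ are nilpotent, for $p$ an odd prime and $d$ odd and square-free. The proof applies a class equation, read off from the $S$-matrix, to the last term of the upper central series. It shows more generally that a non-degenerate or slightly degenerate fusion category is nilpotent whenever the squared FP-dimensions of its simple objects are powers of one prime.
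\end{abstract}

\section{Introduction}
We work over an algebraically closed field $k$ of characteristic zero, whose algebraic numbers are regarded as complex numbers through a fixed embedding. For a fusion category $\C$, we write $I$ for the unit object and $\Q(\C)$ for the set of simple objects up to isomorphism.

A braided fusion category $\C$ is non-degenerate if its M\"uger center $\C'$ is $\Vect$, and slightly degenerate if $\C'$ is the category $\sVec$ of super vector spaces. We write $\C'\subseteq\sVec$ to cover both cases. Yu proved that a slightly degenerate fusion category of FP-dimension $2p^nd$ or $4p^nd$ is nilpotent, and hence group-theoretical, where $p$ is an odd prime and $d$ is an odd square-free integer prime to $p$ \cite[Theorem 3.11, Corollary 3.12]{Yu1}. His proof first obtains integrality from the theory of cores. It continues with a case analysis of the pointed and adjoint subcategories and two inductions, which use de-equivariantization, the Sylow decomposition of \cite{DrGNO1}, group cohomology, and the corresponding theorem of Dong and Natale for modular categories \cite{DongNa}.

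Several later papers treat related statements. Ostrik and Yu extended the theorem to integral categories of dimension $p^nd$ with $\C'\subseteq\sVec$ and $p$ arbitrary \cite[Corollary 4.9]{OY}; for slightly degenerate categories and odd $p$ they appeal to \cite{Yu1}. For weakly integral modular categories, Burciu and Palcoux deduced from Burnside's vanishing property that $\FPdim(\C_\ad)$ divides $\prod_X\FPdim(X)^2$ \cite[Theorem 1.19]{BP}. Combined with the nilpotency of categories of prime power dimension, this gives the non-degenerate case of Theorem \ref{nilpotent} below; see \cite{Yu2} for an approach by gauging. Recently Burciu proved an It\^o--Michler theorem for all weakly integral braided fusion categories, using a product identity for the conjugacy classes in the Drinfeld center \cite[Theorem 1.1]{Bu}. To apply it to a slightly degenerate category one must also control the classes on which the fermion acts by $-1$, and these are not visible in the $S$-matrix of the category.

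In this paper we prove Yu's theorem in full (Theorem \ref{main}) by a direct computation with the $S$-matrix. The idea is as follows. Suppose that the simple objects of $\C$ have $p$-power dimensions, and let $\D=\D_\ad$ be the last term of the upper central series. The columns of the $S$-matrix, restricted to $\D$, give an equation
\[
\delta=1+\kappa_1+\cdots+\kappa_r,\qquad \delta=\dim(\D)/\dim(\D\cap\C'),
\]
in which each $\kappa_i$ has positive $p$-adic valuation and each $\delta/\kappa_i$ is an integer. This forces $r=0$, and then $\D=\Vect$. The same computation gives the two auxiliary results, on divisibility and on integrality, so nothing is quoted from \cite{Yu1}. The proof of nilpotency involves no induction, de-equivariantization, Drinfeld center, minimal extension or vanishing theorem, and it does not use the nilpotency of categories of prime power dimension. Group-theoreticality then follows from \cite{DrGNO1}, as it does in \cite{Yu1}. We do not treat the classification results of \cite[Section 4]{Yu1}.

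The model for the argument is the classical proof that finite $p$-groups are nilpotent, which Etingof, Nikshych and Ostrik carried over to fusion categories of prime power dimension \cite[Theorem 8.28]{ENO1}. The $S$-matrix computations follow M\"uger \cite[Section 2]{Mu2}. When $\C$ is non-degenerate, our expression for $\kappa_i$ is \cite[Theorem 2.5]{Bu}, and \cite[Proposition 2.4]{Bu} is a close relative of \eqref{weight}. What we add is the observation that these identities, applied to the last term of the series, already suffice for nilpotency, also in the presence of a fermion.

Section \ref{section2} lists the standard facts that we need. In Section \ref{section3} we derive the class equation and the nilpotency criterion, Theorem \ref{nilpotent}. In Section \ref{section4} we prove integrality and deduce Theorem \ref{main}.

\section{Preliminaries}\label{section2}
Our general reference is \cite{EGNO}. Let $\C$ be a fusion category, and put $N_{X,Y}^Z=\dim_k\operatorname{Hom}(X\otimes Y,Z)$. The adjoint subcategory $\C_\ad$ is generated by the objects $X\otimes X^*$ with $X\in\Q(\C)$. The upper central series is defined by $\C^{(0)}=\C$ and $\C^{(j+1)}=(\C^{(j)})_\ad$, and $\C$ is nilpotent if this series reaches $\Vect$ \cite{GN}. We call $\C$ weakly integral if $\FPdim(\C)\in\Z$, integral if all its objects have integer FP-dimension, and group-theoretical if it is Morita equivalent to a pointed category.

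\begin{theo}\label{weakint}
Let $\C$ be a weakly integral fusion category.
\begin{enumerate}
\item[(1)] $\C$ has a spherical structure for which the dimension of each object is its FP-dimension \cite[Propositions 8.23, 8.24]{ENO1}.
\item[(2)] The simple objects of integer FP-dimension span a fusion subcategory $\C_{\mathrm{int}}$, which is the trivial component of a faithful grading of $\C$ by an elementary abelian $2$-group $E$ \cite[Theorem 3.10]{GN}. Hence $\C_\ad\subseteq\C_{\mathrm{int}}$, and $\FPdim(\C)=|E|\FPdim(\C_{\mathrm{int}})$ \cite[Proposition 8.20]{ENO1}.
\item[(3)] For every fusion subcategory $\D\subseteq\C$, the ratio $\FPdim(\C)/\FPdim(\D)$ is an algebraic integer \cite[Proposition 8.15]{ENO1}.
\end{enumerate}
\end{theo}
Weakly integral categories will always carry the spherical structure in (1).

A character of a fusion category $\D$ is a unital ring homomorphism from its Grothendieck ring to $k$. Its values are algebraic integers, because that ring is a finitely generated $\Z$-module. Distinct characters $\varphi,\psi$ are orthogonal \cite[Lemma 8.14.1]{EGNO}:
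\begin{equation}\label{orth}
\sum_{X\in\Q(\D)}\varphi(X)\psi(X^*)=0.
\end{equation}

Now let $\C$ be pre-modular, that is, braided and spherical. Write $d_X=d_{X^*}$ for the dimension of $X$, which is non-zero for simple $X$, and put $\dim(\C)=\sum_{X\in\Q(\C)}d_X^2$. Objects $X,Y$ centralize each other if $c_{Y,X}c_{X,Y}=\mathrm{id}$. The objects centralizing a given object form a fusion subcategory. For a fusion subcategory $\D$, we denote by $\D'$ the subcategory of objects of $\C$ that centralize all of $\D$.

The numbers $s_{X,Y}=\operatorname{Tr}(c_{Y,X}c_{X,Y})$ are additive in each variable and satisfy $s_{X,Y}=s_{Y,X}$ and $s_{X^*,Y}=s_{X,Y^*}$. For simple $Y$, the map
\[
h_Y(X):=s_{X,Y}/d_Y
\]
is a character of $\C$ \cite[Lemma 2.4]{Mu2}. Applying this to both $h_X$ and $h_Y$, we get
\begin{equation}\label{swap}
d_X\,s_{X,Y\otimes Y^*}=s_{X,Y}\,s_{X^*,Y}=d_Y\,s_{X\otimes X^*,Y},\qquad X,Y\in\Q(\C).
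\end{equation}
For a fusion subcategory $\D$ and $Z\in\Q(\C)$ we have \cite[Lemma 2.13]{Mu2}
\begin{equation}\label{muger}
\sum_{X\in\Q(\D)}d_X\,s_{X,Z}=
\begin{cases}
d_Z\dim(\D),& Z\in\D',\\
0,& Z\notin\D'.
\end{cases}
\end{equation}
If $\C$ is weakly integral, then for arbitrary objects $X,Y$ (cf.\ \cite[Proposition 2.5]{Mu2})
\begin{equation}\label{central}
X\text{ and }Y\text{ centralize each other}\iff s_{X,Y}=d_Xd_Y.
\end{equation}
Indeed, twists are roots of unity, so by the balancing axiom $X\otimes Y$ is a direct sum of simple objects on which $c_{Y,X}c_{X,Y}$ acts by roots of unity. These summands have positive dimensions with sum $d_Xd_Y$, so the trace equals $d_Xd_Y$ exactly when all the roots of unity are $1$.

When $\C'=\sVec$, we denote by $\chi$ the non-trivial simple object of $\C'$, the fermion. It satisfies $\chi\otimes\chi\cong I$, so $d_\chi=\pm1$.

\begin{lemm}[{\cite[Lemma 5.4]{Mu1}, \cite[Proposition 2.6]{ENO2}}]\label{free}
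If $\C'=\sVec$, then $\chi\otimes X\ncong X$ for every simple object $X$ of $\C$.
\end{lemm}

The last result is needed only to pass from nilpotency to group-theoreticality.

\begin{theo}[{\cite[Theorems 1.1, 1.5]{DrGNO1}}]\label{gt}
An integral nilpotent braided fusion category is group-theoretical.
\end{theo}

\section{Nilpotency from the class equation}\label{section3}
In this section $\C$ is a pre-modular category with $\C'\subseteq\sVec$. For a fusion subcategory $\D\subseteq\C$ and $Y\in\Q(\C)$, put
\begin{gather*}
m_\D:=\dim(\D\cap\C')\in\{1,2\},\qquad \delta_\D:=\dim(\D)/m_\D,\\
a_\D(Y):=\sum_{Z\in\Q(\D')}N_{Y,Y^*}^Z\,d_Z.
\end{gather*}
Thus $a_\D(Y)$ is the dimension of the largest subobject of $Y\otimes Y^*$ that lies in $\D'$. Lemma \ref{free} shows that $\chi$ is never a summand of $Y\otimes Y^*$, so
\begin{equation}\label{aC}
a_\C(Y)=1.
\end{equation}

\begin{lemm}\label{norm}
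For every $Y\in\Q(\C)$ we have
\begin{equation}\label{normeq}
\sum_{X\in\Q(\D)}h_Y(X)h_Y(X^*)=\frac{\dim(\D)\,a_\D(Y)}{d_Y^2},
\end{equation}
and $\delta_\D\,a_\D(Y)/d_Y^2$ is an algebraic integer.
\end{lemm}
\begin{proof}
By \eqref{swap}, the term indexed by $X$ equals $d_X\,s_{X,Y\otimes Y^*}/d_Y^2$. Decompose $Y\otimes Y^*$ into simple objects and apply \eqref{muger} to obtain \eqref{normeq}.

Each term of the sum is an algebraic integer, which proves the second claim if $m_\D=1$. If $m_\D=2$, then $\chi\in\D$, and Lemma \ref{free} splits $\Q(\D)$ into pairs $\{X,\chi\otimes X\}$. The two members of a pair contribute equal terms, since $h_Y(\chi)^2=1$. So the sum is twice an algebraic integer.
\end{proof}

Taking $\D=\C$ and using \eqref{aC}, we recover \cite[Corollary 3.4]{Yu1}, for an arbitrary spherical structure.

\begin{coro}\label{divides}
For every $Y\in\Q(\C)$, the number $\dim(\C)/(\dim(\C')\,d_Y^2)$ is an algebraic integer.\qed
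\end{coro}

Suppose now that $\C$ is weakly integral. Then $a_\D(Y)$ is a positive integer, because it is the dimension of a non-zero object of $\C_\ad\subseteq\C_{\mathrm{int}}$. Define
\[
\kappa_\D(Y):=d_Y^2/a_\D(Y)\geq1.
\]
For $W,Y\in\Q(\C)$, write $W\sim Y$ if $h_W$ and $h_Y$ agree on $\D$. By \eqref{central}, the equivalence class of $I$ is $\Q(\D')$.

\begin{prop}[Class equation]\label{classeq}
Let $\C$ be weakly integral, and let $I,Y_1,\dots,Y_r$ represent the equivalence classes for $\sim$. Then:
\begin{enumerate}
\item[(1)] $\kappa_\D(Y)=1$ if and only if $Y\in(\D_\ad)'$;
\item[(2)] $\delta_\D=1+\kappa_\D(Y_1)+\cdots+\kappa_\D(Y_r)$;
\item[(3)] $\delta_\D\dim(\D')=\dim(\C)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The equality $\kappa_\D(Y)=1$ says that $Y\otimes Y^*$ centralizes every $X\in\Q(\D)$. By \eqref{swap} and \eqref{central}, $Y\otimes Y^*$ centralizes $X$ if and only if $Y$ centralizes $X\otimes X^*$: both conditions mean that $s_{X,Y}s_{X^*,Y}=d_X^2d_Y^2$. The objects $X\otimes X^*$ generate $\D_\ad$, so (1) follows.

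(2) and (3). Fix $Y\in\Q(\C)$ and consider
\[
\sum_{W\in\Q(\C)}\ \sum_{X\in\Q(\D)}d_W^2\,h_W(X)\,h_Y(X^*).
\]
Summing over $X$ first, by \eqref{orth} and \eqref{normeq}, gives $\big(\sum_{W\sim Y}d_W^2\big)\dim(\D)/\kappa_\D(Y)$. Now sum over $W$ first. By \eqref{muger} applied to $\C$, the sum $\sum_W d_W^2h_W(X)=\sum_Wd_Ws_{W,X}$ vanishes unless $X\in\C'$. In that case it equals $d_X\dim(\C)$, and $h_Y(X^*)=d_X$. So the total is $m_\D\dim(\C)$. Comparing the two results,
\begin{equation}\label{weight}
\delta_\D\sum_{W\sim Y}d_W^2=\dim(\C)\,\kappa_\D(Y).
\end{equation}
The case $Y=I$ is (3), and adding \eqref{weight} over $Y=I,Y_1,\dots,Y_r$ gives (2).
\end{proof}

\begin{remk}
Parts (1) and (3) are known \cite[Proposition 3.25, Theorem 3.14]{DrGNO2}. If $\C$ is the Drinfeld center of $\Rep(G)$ for a finite group $G$ and $\D=\Rep(G)$, then (2) is the class equation of $G$.
\end{remk}

\begin{theo}\label{nilpotent}
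Let $\C$ be a braided fusion category with $\C'\subseteq\sVec$, and let $p$ be a prime. If $\FPdim(X)^2\in\{1,p,p^2,\dots\}$ for all $X\in\Q(\C)$, then $\C$ is nilpotent.
\end{theo}
\begin{proof}
The category $\C$ is weakly integral. Its upper central series is decreasing, so it stabilizes at a fusion subcategory $\D$ with $\D_\ad=\D$. Apply Proposition \ref{classeq} to $\D$, and let $v_p$ denote the $p$-adic valuation on $\mathbb{Q}$.

For $1\leq i\leq r$ we have $Y_i\notin\D'=(\D_\ad)'$, so $\kappa_\D(Y_i)>1$ by part (1). Thus $\kappa_\D(Y_i)$ is a power of $p$ divided by a strictly smaller positive integer, and therefore $v_p(\kappa_\D(Y_i))>0$. Part (2) now gives $v_p(\delta_\D)=0$. If $r\geq1$, then the rational number $\delta_\D/\kappa_\D(Y_1)$ has negative valuation, although it is an algebraic integer by Lemma \ref{norm}. Hence $r=0$, which means $\D'=\C$. So $\D\subseteq\C'\subseteq\sVec$ is pointed, and $\D=\D_\ad=\Vect$.
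\end{proof}

\begin{remk}
Some hypothesis on $\C'$ is necessary: $\Rep(S_3)$ has simple objects of dimensions $1,1,2$ and is not nilpotent.
\end{remk}

\section{Slightly degenerate categories of dimensions $2p^nd$ and $4p^nd$}\label{section4}
It remains to check that the categories in Yu's theorem satisfy the hypothesis of Theorem \ref{nilpotent}. We first prove integrality. The next statement refines the slightly degenerate case of \cite[Theorem 2.8]{Yu1}.

\begin{prop}\label{integral}
Let $\C$ be a weakly integral slightly degenerate fusion category, and let $E$ be the group in Theorem \ref{weakint}(2). Then $2|E|^2$ divides $\FPdim(\C)$. In particular, $\C$ is integral if $8\nmid\FPdim(\C)$.
\end{prop}
\begin{proof}
Let $\D=\C_{\mathrm{int}}$. It contains $\chi$ and has dimension $\dim(\C)/|E|$, so $\dim(\D')=2|E|$ by Proposition \ref{classeq}(3). A simple object $Y$ of $\D'$ centralizes $\C_\ad\subseteq\D$. Hence $d_Y^2=\kappa_\C(Y)=1$, by \eqref{aC} and Proposition \ref{classeq}(1) applied to the subcategory $\C$ itself. Thus $\D'\subseteq\D$. By Theorem \ref{weakint}(3), the rational number $\dim(\D)/\dim(\D')=\dim(\C)/(2|E|^2)$ is an integer. Since $E$ is a $2$-group, it is trivial when $8\nmid\dim(\C)$.
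\end{proof}

\begin{theo}\label{main}
Let $p$ be an odd prime, $n\geq0$ an integer, and $d$ an odd square-free positive integer. Every slightly degenerate fusion category $\C$ with $\FPdim(\C)\in\{2p^nd,\,4p^nd\}$ is integral, nilpotent and group-theoretical.
\end{theo}
\begin{proof}
By Proposition \ref{integral}, $\C$ is integral. For $X\in\Q(\C)$, Corollary \ref{divides} shows that $\FPdim(X)^2$ divides $\FPdim(\C)/2$, which divides $2p^nd$. Since $2d$ is square-free, the integer $\FPdim(X)$ is a power of $p$. So $\C$ is nilpotent by Theorem \ref{nilpotent}, and group-theoretical by Theorem \ref{gt}.
\end{proof}

\begin{remk}
The same proof applies to every integral braided fusion category with $\C'\subseteq\sVec$ and $\FPdim(\C)=p^nd$, where $p$ is any prime and $d$ is square-free. This recovers \cite[Corollary 4.9]{OY}.

Theorems \ref{nilpotent} and \ref{gt} also answer \cite[Question 3.6]{Yu2} affirmatively. Let $\C$ be slightly degenerate, with simple objects whose FP-dimensions are powers of $p$. Then $\C$ is nilpotent and group-theoretical. An integral minimal non-degenerate extension $\A$ of $\C$ is graded by $\Z/2\Z$ with trivial component $\C$. So $\A_\ad\subseteq\C$, and $\A$ is nilpotent and group-theoretical as well.
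\end{remk}

\end{document}
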